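\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,booktabs}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\nb}{\bar\nu}
\newcommand{\ow}{\triangleright}
\newcommand{\ii}{\mathrm i}
\newcommand{\up}{\underline p}

\title{Minimax Estimation and Inference on Quantile Exposure Effects in Dense Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Existing inference on quantile exposure effects needs a sparse network and exposures that the design produces with probability bounded away from zero. We study what can be learned when both conditions fail. The network has $n$ units and degree at most $d$. Outcomes obey a bounded-interaction condition that covers additive, low-order and analytic spillovers with unit-specific responses. We construct a design and an estimator that recover the whole quantile effect curve with error $\sqrt{d/n}\,\log^3(n/d)$, for every network and every exposure mapping. For the effect of treating everyone, no design and estimator can improve on $\sqrt{d/n}$, on any network with comparable degrees. Whenever $d=o(n)$, a retuned estimator has the same Brownian bridge limit as the empirical distribution functions of two independent samples. This gives asymptotically exact intervals, simultaneous bands, and normal limits for Hadamard differentiable distributional effects. The choice of design is essential. Under independent assignment, once $d$ exceeds a multiple of $\log n$, the minimax rate is exactly $\log(d/\log n)/\log n$, even for additive spillovers. Such experiments cannot consistently estimate the quantile effect of treating everyone at any polynomial degree, although they can estimate the average effect.
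\end{abstract}

\section{Introduction}

A network experiment is often run to predict what would happen if a program reached everybody. The mean outcome is only part of the answer, since the lower tail may respond quite differently from the center. \citet{wwz} define quantile exposure effects (QEEs) for such questions and establish design-based inference under independent assignment. Their theory needs a two-step degree of order $o(\sqrt n)$ and exposure probabilities bounded away from zero. They leave open what happens in dense networks, and which other distributional functionals have a tractable limit theory. The overlap condition is the more severe restriction. Under independent assignment, the chance that a neighborhood is fully treated is exponentially small in its size.

Removing these restrictions meets three obstacles. First, changing the design cannot restore overlap. Some networks of degree about $2\sqrt n$ admit no assignment with both a fully treated and a fully untreated neighborhood. Second, the usual remedy for means is to extrapolate with an additive or low-order outcome model. However, the indicator $I(Y_i\le y)$ has interactions of every order even if $Y_i$ is additive. Third, network variance estimators sum over pairs of units within distance two, and in a dense network these can be all pairs.

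We address these obstacles by matching the resolution in the outcome to the accuracy of the exposure. Our design draws focal units in sequence. Each one requests a treatment configuration for its neighborhood, and earlier requests prevail. With $m=n/d$, the first $mh$ focal units lose about a fraction $h$ of their requests at most. They therefore carry information on the outcome distribution at resolution $h$. The detail of an indicator function at this resolution has variance of order $h$, so each resolution contributes variance about $h/(mh)=1/m$. Extrapolation in the rank of the focal unit removes the bias. Summing over dyadic resolutions then recovers the distribution function at a nearly parametric rate in $m$.

Our contributions are the following.
\begin{itemize}
\item We estimate QEEs, uniformly in the quantile level, at rate $m^{-1/2}\log^3m$ on every network and without overlap (Theorem~\ref{thm:main}). For the total effect, we prove the lower bound $m^{-1/2}$ over all designs and estimators, on every network with comparable degrees (Theorem~\ref{thm:minimax}).
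\item We determine the minimax rate under independent assignment up to constants (Theorem~\ref{thm:bern}). Consistency requires $d=n^{o(1)}$, compared with $d=o(n)$ under our design. So the conclusions of \citet{wwz} cannot extend to total effects on dense networks under their designs, whatever estimator is used.
\item We prove a functional central limit theorem whose only degree condition is $d=o(n)$ (Theorem~\ref{thm:clt}). The limit does not depend on the network, so no network variance estimator is needed.
\end{itemize}

Section~\ref{sec:rel} reviews earlier work. Sections~\ref{sec:frame} and~\ref{sec:est} define the estimand, the design and the estimator. Section~\ref{sec:theory} gives the rates and Section~\ref{sec:inf} treats inference. All proofs are in the appendix.

\section{Related Work}\label{sec:rel}

\noindent\textbf{Quantile effects.} \citet{firpo} treats quantile effects without interference. Within the exposure framework of \citet{aronow}, we use the estimand of \citet{wwz}. \citet{jin} construct uniform bands in a structural model under Bernoulli assignment, for exposure states of a fixed degree. Both network papers use units that actually receive the exposure of interest. They need no analogue of our Assumption~\ref{asp:int}, and where overlap holds their estimators can converge faster than ours.

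\medskip\noindent\textbf{Designs and rates for average effects.} Under arbitrary neighborhood interference, the conflict graph design of \citet{cgd} estimates the average total effect with variance $O(\lambda/n)$. Here $\lambda$ is the top eigenvalue of the two-step graph, which is of order $d^2$ on locally tree-like regular networks. \citet{khs} and \citet{karwa} develop minimax theory for average effects over all designs. With interactions of order $r$, \citet{snipe} obtain variance $O(d^{r+2}/n)$ under Bernoulli assignment, and \citet{eichhorn} combine this model with clustering. \citet{liwager} allow growing degrees in graphon models. Our design borrows the resolution of competing requests by priority from \citet{cgd}. It is also close to randomized graph clustering \citep{ugander} and to ego-cluster designs \citep{saint,liu}. Our analysis differs in using focal units whose requests are only partly met, each at the resolution its rank allows.

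\medskip\noindent\textbf{Extrapolation and multilevel estimation.} \citet{rollout} use polynomial extrapolation across the stages of a rollout. We observe each outcome once and extrapolate across ranks. Spending fewer samples on finer corrections is the idea of multilevel Monte Carlo, applied to distribution functions by \citet{giles}. Lemma~\ref{lem:gen} follows the oscillation estimates for particle systems in \citet[Ch.~I]{liggett}. Our lower bound for independent assignment uses moment matching, as in \citet{lns}. It is related to the slow rates for random coefficients with bounded regressors in \citet{gaillac}.

\section{Quantile Exposure Effects for Networked Data}\label{sec:frame}

\subsection{Network Notation}

The units $N_n=\{1,\dots,n\}$ are the vertices of a known undirected graph. Let $\nb(i)$ be the closed neighborhood of $i$ and $d_i=|\nb(i)|$. Fix a number $d\ge\max_id_i$, and put
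\[
m=n/d,\qquad L=\lceil\log m\rceil,\qquad h_*=L^2/\sqrt m .
\]
We call the network \emph{$\kappa$-regular} if $d_i\ge d/\kappa$ for all $i$. Only the lower bounds need this property.

The potential outcome $Y_i(w)\in[0,1]$ is a fixed function of $w\in\{0,1\}^n$ that depends only on $w_{\nb(i)}$. A design is a joint law of the assignment $W$ and any auxiliary variables, chosen without knowledge of the outcomes. The analyst observes these variables and $Y_1(W),\dots,Y_n(W)$.

\subsection{Quantile Exposure Effects}

We compare two exposure levels $g$ and $g'$. For each unit $i$ and $s\in\{g,g'\}$, the level $s$ is described by a known law $P_{is}$ on $\{0,1\}^{\nb(i)}$. Define
\[
F_{ns}(y)=\frac1n\sum_{i}P_{is}\{\xi:Y_i(\xi)\le y\},\qquad
\beta_{nq}(s)=\inf\{y:F_{ns}(y)\ge q\}.
\]
The quantile exposure effect is $\tau_{nq}=\beta_{nq}(g)-\beta_{nq}(g')$. We fix $q_0\in(0,1/2)$ and write $\mathcal Q=[q_0,1-q_0]$.

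This is the estimand of \citet{wwz} when $P_{is}$ is the law of the neighborhood assignment given exposure $s$ under a reference design. The reference design need not be the one that is run, and exposure $s$ may be arbitrarily rare under it. The \emph{total effect} is the case where $P_{ig}$ and $P_{ig'}$ are point masses at $\mathbf 1$ and $\mathbf 0$. It compares the outcome distributions when everyone and when no one is treated.

\section{Estimating Quantile Effects without Overlap}\label{sec:est}

\subsection{The Design}

\begin{definition}[Priority design]
For $t=0,1,\dots,\lfloor m\rfloor$, draw $X_t=(i_t,g_t,\xi_t)$ independently as follows. The focal unit $i_t$ is uniform on $N_n$. The level $g_t$ is uniform on $\{g,g'\}$ and independent of $i_t$. The request $\xi_t$ has law $P_{i_tg_t}$. Unit $j$ receives $W_j=\xi_{t,j}$ for the smallest $t$ with $j\in\nb(i_t)$, and $W_j=0$ if there is no such $t$.
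\end{definition}

All treatments are drawn before any outcome is seen. Let $O_t=Y_{i_t}(W)$ be the observed outcome at rank $t$. Let $O_t^\circ=Y_{i_t}(\xi_t)$ be the generally unobserved outcome had the request been met in full. Given the levels $(g_t)$, the variables $O_t^\circ$ are independent with distribution functions $F_{ng_t}$.

\subsection{The Estimator}

For $h\in[h_*,1]$, let $T_h=\lfloor mh/L\rfloor$. Let $K_h$ be the polynomial of degree at most $L$ such that
\[
\sum_{t=0}^{T_h}K_h(t)P(t)=P(0)\quad\text{for every polynomial $P$ of degree at most $L$},
\]
and set $K_h(t)=0$ for $t>T_h$. These are the weights that give the intercept in a least squares polynomial regression on the rank.

Let $H$ be the distribution function with density $H'(x)=\frac{3}{8\pi}\{\sin(x/4)/(x/4)\}^4$. Its characteristic function vanishes outside $[-1,1]$. Choose $h_0\in[h_*,1]$, put $h_\ell=2^{-\ell}h_0$, and let $J$ be the largest index with $h_J\ge h_*$. Define
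\[
\psi_0(x)=H(x/h_0),\qquad \psi_\ell(x)=H(x/h_\ell)-H(x/h_{\ell-1})\quad(1\le\ell\le J).
\]
With $A_{ts}=2I(g_t=s)$ and $\Lambda_s=\sum_tK_{h_0}(t)A_{ts}$, the estimator is
\begin{equation}\label{eq:est}
\widehat F_s(y)=\frac1{\Lambda_s}\sum_{\ell=0}^J\sum_tK_{h_\ell}(t)A_{ts}\,\psi_\ell(y-O_t).
\end{equation}
Set $\widehat F_s=0$ if $\Lambda_s=0$. For any real $q$, let $\widehat\beta_q(s)=\inf\{y\in[0,1]:\widehat F_s(y)\ge q\}$, with $\inf\emptyset=1$. Finally, $\widehat\tau_q=\widehat\beta_q(g)-\widehat\beta_q(g')$. The procedure fits no outcome model and uses none of the constants in the assumptions below.

\section{Theoretical Properties}\label{sec:theory}

\subsection{Main Assumptions}

For a function $f$ on $\{0,1\}^n$, let $D_jf$ be its value at $w_j=1$ minus its value at $w_j=0$. Write $D_S=\prod_{j\in S}D_j$, $\gamma_{iS}=\max_w|D_SY_i(w)|$ and $\gamma_{ij}=\gamma_{i\{j\}}$. Fix a constant $B\ge4$.

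\begin{assumption}[Bounded interactions]\label{asp:int}
(a) $\sum_{|S|=k}\gamma_{iS}\le B^k$ for every unit $i$ and every $k\ge1$.
(b) $\sum_{i}\sum_{j\in\nb(l)}\gamma_{ij}\le Bd$ for every unit $l$.
\end{assumption}

Part (a) allows interactions of all orders, with total size growing at most geometrically. Part (b) holds if each unit has bounded outgoing influence, $\sum_i\gamma_{ij}\le B$. It also follows from (a) if $d$ is taken to be the size of the largest closed two-step neighborhood.

\begin{example}[Additive and low-order spillovers]
Let $Y_i(w)=\sum_{|S|\le r}b_{iS}\prod_{j\in S}w_j$, where $S\subseteq\nb(i)$. Suppose $\sum_S|b_{iS}|\le b$ for all $i$ and $\sum_i\sum_{S\ni j}|b_{iS}|\le b$ for all $j$. Then Assumption~\ref{asp:int} holds for $B\ge r\max(b,1)$. The case $r=1$ is additive.
\end{example}

\begin{example}[Nonlinear response to the treated fraction]
Let $Y_i(w)=\phi_i(w_i,\bar w_i)$ with $\bar w_i=d_i^{-1}\sum_{j\in\nb(i)}w_j$. Suppose the $k$th derivative of $\phi_i$ in its second argument is bounded by $k!\,b^k$ for all $k$. This covers logistic and probit responses with unit-specific bounded slopes. On a $\kappa$-regular network, Assumption~\ref{asp:int} holds with $B$ depending only on $b$ and $\kappa$.
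\end{example}

Some restriction on outcomes is unavoidable. In the rook's graph on a $\sqrt n\times\sqrt n$ board, any two closed neighborhoods meet. Every assignment therefore hides either all the $Y_i(\mathbf 1)$ or all the $Y_i(\mathbf 0)$. Under arbitrary neighborhood interference, no design is then consistent for the total effect.

\begin{assumption}[Outcome distribution]\label{asp:pdf}
For $s\in\{g,g'\}$, there is a distribution function $F_s$ on $[0,1]$, with density $f_s$, such that
(a) $f_s\le B$ and $\|F_{ns}-F_s\|_\infty\le Bh_*$;
(b) $f_s\ge1/B$ on $[F_s^{-1}(q_0/2),F_s^{-1}(1-q_0/2)]$.
\end{assumption}

The discrete distribution $F_{ns}$ thus needs to resemble a continuous one only at resolution $h_*$. Throughout, $c,C,C_0,m_0$ are positive constants. They depend only on $B$ and $q_0$, and on $\kappa$ and $\up$ in results where these appear.

\subsection{Rate of Convergence}

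We compare $\widehat F_s$ with the infeasible weighted empirical distribution function
\[
F_s^\circ(y)=\Lambda_s^{-1}\sum_tK_{h_0}(t)A_{ts}\,I(O_t^\circ\le y).
\]
It is built from independent draws from $F_{ns}$ and is unaffected by conflicts between requests.

\begin{theorem}[Uniform expansion and rate]\label{thm:main}
Take any network and any laws $P_{is}$, and run the priority design. Suppose that Assumptions~\ref{asp:int} and~\ref{asp:pdf}(a) hold and $m\ge m_0$. With probability at least $1-1/m$, for both levels $s$,
\begin{equation}\label{eq:oracle}
\sup_{y\in[0,1]}|\widehat F_s(y)-F_s^\circ(y)|\le CL^3/\sqrt m .
\end{equation}
If $h_0=1$, then with the same probability $\sup_{y\in[0,1]}|\widehat F_s(y)-F_{ns}(y)|\le CL^3/\sqrt m$. If Assumption~\ref{asp:pdf}(b) also holds, then on that event
\[
\sup_{q\in\mathcal Q}|\widehat\tau_q-\tau_{nq}|\le C\sqrt{d/n}\,\log^3(n/d).
\]
\end{theorem}

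The proof has two main parts. The first bounds the bias. Losing requests to $t$ earlier focal units amounts to running $t$ steps of a Markov chain on assignments. For a band-limited function of the outcome, the resulting expectation is very close to a polynomial in $t$. The second part bounds the fluctuations caused by the shared assignment. A direct bounded-difference argument loses a power of $m$, because $\psi_\ell$ has slope $1/h_\ell$. We recover this loss by using the fact that few units have outcomes near $y$.

The result is stable under small violations of the model.

\begin{proposition}[Approximate interference]\label{prop:approx}
Suppose the true outcomes $\widetilde Y_i(w)$ are arbitrary functions of the whole assignment. Suppose $\max_{i,w}|\widetilde Y_i(w)-Y_i(w)|\le\eta$ for a population $Y$ that satisfies the assumptions of Theorem~\ref{thm:main}. Then the estimators computed from the true outcomes satisfy that theorem with the bound $CL^3(m^{-1/2}+\eta)$.
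\end{proposition}

The quantile effects of $\widetilde Y$, under any assignment laws with neighborhood marginals $P_{is}$, are within $2\eta$ of $\tau_{nq}$. The proposition thus allows long-range interference in the spirit of \citet{leung}, with $\nb(i)$ a ball whose radius makes the neglected influence at most $\eta$.

\subsection{Optimality over All Designs}

Fix $q\in\mathcal Q$, and let $\mathcal Y_n$ be the set of populations that satisfy Assumptions~\ref{asp:int} and~\ref{asp:pdf}. For a design $\mathcal D$, define the minimax error
\[
R_n(\mathcal D)=\inf\Big\{x>0:\ \text{some estimator $\widehat\tau$ has }\sup_{\mathcal Y_n}\Pr(|\widehat\tau-\tau_{nq}|>x)\le1/4\Big\}.
\]

\begin{theorem}[Minimax rate]\label{thm:minimax}
For the total effect on any $\kappa$-regular network with $m\ge m_0$,
\[
c\sqrt{d/n}\ \le\ \inf_{\mathcal D}R_n(\mathcal D)\ \le\ C\sqrt{d/n}\,\log^3(n/d).
\]
\end{theorem}

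Up to logarithms, the rate is the same on disjoint cliques, lattices and expanders of the same degree. The two-step degree plays no role.

\subsection{The Limits of Independent Assignment}

\begin{theorem}[Minimax rate under independent assignment]\label{thm:bern}
Let $\mathcal D$ assign treatments independently, with known probabilities $p_j\in[\up,1-\up]$ for some $\up\in(0,1/2]$. For the total effect on any $\kappa$-regular network with $d\ge C_0\log n$ and $m\ge m_0$,
\[
c\,\frac{\log(d/\log n)}{\log n}\ \le\ R_n(\mathcal D)\ \le\ C\,\frac{\log(d/\log n)}{\log n}.
\]
The lower bound holds even if each $Y_i$ is known to be an increasing affine function of the treated fraction $\bar w_i$. The upper bound holds for any laws $P_{is}$ and without $\kappa$-regularity.
\end{theorem}

This separates quantiles from means. For additive outcomes, the estimator
\[
\frac1n\sum_iY_i(W)\sum_{j\in\nb(i)}\frac{W_j-p_j}{p_j(1-p_j)}
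\]
is unbiased for the average total effect and has variance $O(d^3/n)$ \citep{snipe}. At $d=n^{1/4}$, one and the same experiment estimates the mean effect at a polynomial rate and cannot estimate the median effect consistently. Table~\ref{tab} summarizes the comparison between designs.

\begin{remark}
The lower bound uses independence only through Hoeffding's inequality for $\bar W_i$. That inequality also holds for sampling without replacement \citep{hoeffding}. The lower bound therefore extends to complete and block randomization with treated fractions in $[\up,1-\up]$.
\end{remark}

\begin{table}[ht]
\centering\small
\caption{Minimax error for the quantile total effect on $\kappa$-regular networks, for $C_0\log n\le d\le n/m_0$.}\label{tab}
\begin{tabular}{lll}
\toprule
Design & Minimax error & Consistent if and only if\\
\midrule
Independent assignment & $\log(d/\log n)/\log n$ & $d=n^{o(1)}$\\
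Priority design, or the best design & $\sqrt{d/n}$, up to $\log^3(n/d)$ & $d=o(n)$\\
\bottomrule
\end{tabular}
\end{table}

\section{Inference on Quantile Exposure Effects}\label{sec:inf}

For inference we take $h_0=L^{-4}$. The sampling error of $F_s^\circ$ then dominates the remainder in \eqref{eq:oracle}. Define the effective sample size $n_e=1/\{2K_{h_0}(0)\}$. It is computable from $m$ alone, and $n_e\asymp m/L^7$ by Lemma~\ref{lem:K}.

\begin{theorem}[Functional central limit theorem]\label{thm:clt}
Consider any sequence of networks and laws $P_{is}$ with $d=o(n)$, under the priority design. Suppose Assumptions~\ref{asp:int} and~\ref{asp:pdf}(a) hold with $F_g,F_{g'}$ not depending on $n$. Let $\mathbb B_g,\mathbb B_{g'}$ be independent Brownian bridges.
\begin{enumerate}
\item[(i)] Jointly in $s\in\{g,g'\}$, $\sqrt{n_e}\,(\widehat F_s-F_{ns})\Rightarrow\mathbb B_s\circ F_s$ in the uniform norm on $[0,1]$.
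\item[(ii)] Let $\mathcal A$ be a real functional defined on neighborhoods of $F_g$ and $F_{g'}$ in $(D[0,1],\|\cdot\|_\infty)$. Suppose it is Hadamard differentiable at each $F_s$, tangentially to continuous functions, with derivative $\mathcal A_s'$. Then
\[
\sqrt{n_e}\,\{\mathcal A(\widehat F_g)-\mathcal A(\widehat F_{g'})-\mathcal A(F_{ng})+\mathcal A(F_{ng'})\}\Rightarrow\mathcal A_g'(\mathbb B_g\circ F_g)-\mathcal A_{g'}'(\mathbb B_{g'}\circ F_{g'}).
\]
\item[(iii)] Suppose also that Assumption~\ref{asp:pdf}(b) holds with $f_s$ continuous on the stated interval. Put $v_s(q)=1/f_s\{F_s^{-1}(q)\}$. Then, in $\ell^\infty(\mathcal Q)$,
\[
\sqrt{n_e}\,(\widehat\tau_q-\tau_{nq})\Rightarrow v_g(q)\mathbb B_g(q)-v_{g'}(q)\mathbb B_{g'}(q).
\]
With $b=n_e^{-1/4}$, the quotient $\widehat v_s(q)=\{\widehat\beta_{q+b}(s)-\widehat\beta_{q-b}(s)\}/(2b)$ is uniformly consistent for $v_s(q)$ on $\mathcal Q$.
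\end{enumerate}
\end{theorem}

\noindent\textbf{Pointwise intervals.} By part (iii), the coverage of
\[
\widehat\tau_q\pm z_{1-\alpha/2}\big[q(1-q)\{\widehat v_g(q)^2+\widehat v_{g'}(q)^2\}/n_e\big]^{1/2}
\]
tends to exactly $1-\alpha$. The variance bias from heterogeneous score means in \citet{wwz} does not arise here, because focal units are sampled with replacement. Part (ii) covers, for example, effects on the variance and on the Gini coefficient.

\medskip\noindent\textbf{Simultaneous bands.} Choose $c_\alpha$ with $\Pr(\sup|\mathbb B_g|\le c_\alpha)^2=1-\alpha$, and put $\varepsilon=c_\alpha/\sqrt{n_e}$. By part (i), the bands $\widehat F_s\pm\varepsilon$ cover both distribution functions with probability tending to $1-\alpha$. On that event, for all $q\in(0,1)$ at once,
\[
\widehat\beta_{q-\varepsilon}(g)-\widehat\beta_{q+\varepsilon}(g')\ \le\ \tau_{nq}\ \le\ \widehat\beta_{q+\varepsilon}(g)-\widehat\beta_{q-\varepsilon}(g').
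\]
This band needs no density estimate.

\section{Discussion}

The design decides whether distributional effects can be learned in a dense network. With independent assignment, even additive spillovers give a logarithmic rate at best. With the priority design, the experiment is worth about $n/d$ independent observations from each counterfactual distribution, and this is optimal up to logarithms.

We have not determined the power of the logarithm in Theorem~\ref{thm:minimax}. The tuning was chosen to make the proofs simple. The constants are large, and we make no claim about performance at moderate $n/d$. Outcomes with large atoms and networks with a few dominant influencers also call for further work.

\appendix
\section{Theoretical Proofs}

We take $m\ge m_0$ throughout. ``With high probability'' (w.h.p.) means outside an event of probability $O(m^{-9})$. We use the inequality of \citet{freedman}. If a martingale $\mathcal M$ starts at zero and has increments bounded by $b$ and predictable quadratic variation $v$, then
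\[
\Pr(|\mathcal M|\ge x,\ v\le v_0)\le2\exp\{-x^2/(2v_0+2bx/3)\}.
\]
Hence, outside an event of probability $2m^{-10}$,
\begin{equation}\label{eq:fr}
v\le v_0\quad\text{implies}\quad|\mathcal M|\le C(\sqrt{v_0L}+bL).
\end{equation}

We also use an elementary inversion bound. Suppose Assumption~\ref{asp:pdf}(b) holds and a function $G$ is within $\varepsilon<q_0/2$ of $F_s$ on $[0,1]$. Then
\begin{equation}\label{eq:inv}
F_s^{-1}(q-\varepsilon)\le\inf\{y\in[0,1]:G(y)\ge q\}\le F_s^{-1}(q+\varepsilon),\qquad q\in\mathcal Q,
\end{equation}
so the middle term is within $B\varepsilon$ of $F_s^{-1}(q)$. For $\varepsilon\ge q_0/2$, an error bound $C\varepsilon$ is trivial. In particular, $|\beta_{nq}(s)-F_s^{-1}(q)|\le Ch_*$.

\subsection{Three Lemmas}

\begin{lemma}[Extrapolation weights]\label{lem:K}
For $h\in[h_*,1]$, we have $\sum_tK_h(t)=1$ and
\[
\max_t|K_h(t)|\le\frac{CL^3}{mh},\qquad \sum_tK_h(t)^2=K_h(0)\asymp\frac{L^3}{mh},\qquad\sum_t|K_h(t)|\le CL .
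\]
\end{lemma}
\begin{proof}
Write $K=K_h$ and $T=T_h$. Then $T\asymp mh/L$ and $T\ge8L^2$. Taking $P=1$ and $P=K$ in the definition of $K$ gives the two identities.

Let $k_*=\max_{[0,T]}|K|$. Markov's inequality for polynomials gives $|K'|\le2L^2k_*/T$ on $[0,T]$. So $|K|\ge k_*/2$ on a subinterval of length $T/(4L^2)$, which contains at least $T/(8L^2)$ integers. Thus $k_*^2T/(32L^2)\le\sum_tK(t)^2=K(0)\le k_*$, and $k_*\le32L^2/T$. The bound on $\sum_t|K(t)|$ follows from Cauchy--Schwarz.

For the lower bound, let $k=\lfloor L/2\rfloor$ and define $P$ by
\[
P(T\sin^2\theta)=\Big[\frac{\sin\{(2k+1)\theta\}}{(2k+1)\sin\theta}\Big]^2 .
\]
This is a polynomial of degree $2k$ with $P(0)=1$ and $0\le P(t)\le\min\{1,T/(L^2t)\}$ on $(0,T]$. By Cauchy--Schwarz, $1\le K(0)\sum_{t\le T}P(t)^2\le CK(0)T/L^2$.
\end{proof}

For $f:\{0,1\}^n\to\mathbb C$ and $\rho>0$, define
\[
\|f\|_\rho=\sum_{S\subseteq N_n}\rho^{|S|}\|D_Sf\|_\infty,\qquad[f]_\rho=\|f\|_\rho-\|f\|_\infty .
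\]
The second quantity is a seminorm that vanishes on constants.

\begin{lemma}[Band-limited functions of the outcome]\label{lem:norm}
Under Assumption~\ref{asp:int}(a), for $0<\rho\le1/(2B)$, $h>0$ and $y\in\mathbb R$,
\[
\|H\{(y-Y_i)/h\}\|_\rho\le\exp(2B\rho/h).
\]
\end{lemma}
\begin{proof}
We have $D_j(f_1f_2)=(D_jf_1)\,f_2|_{w_j=1}+f_1|_{w_j=0}\,D_jf_2$. Iterating gives
\[
\|D_S(f_1f_2)\|_\infty\le\sum_{S'\subseteq S}\|D_{S'}f_1\|_\infty\|D_{S\setminus S'}f_2\|_\infty ,
\]
so $\|\cdot\|_\rho$ is submultiplicative. For real $f$, $\|1+\ii f/k\|_\rho=1+[f]_\rho/k+O(k^{-2})$. Raising to the power $k$ and letting $k\to\infty$ gives $\|e^{\ii f}\|_\rho\le e^{[f]_\rho}$. Hence $[e^{\ii f}]_\rho\le e^{[f]_\rho}-1$.

Take $f=(y-Y_i)/h$. Then $[f]_\rho\le h^{-1}\sum_{k\ge1}(B\rho)^k\le a$, where $a=2B\rho/h$. If $\phi$ is the characteristic function of $H$, Fourier inversion gives
\[
H(x)=\frac12+\frac1{2\pi}\int_{-1}^1\phi(\omega)\frac{e^{\ii\omega x}-1}{\ii\omega}\,d\omega .
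\]
Therefore $[H(f)]_\rho\le(2\pi)^{-1}\int_{-1}^1(e^{a|\omega|}-1)|\omega|^{-1}d\omega\le e^a-1$. Adding $\|H(f)\|_\infty\le1$ completes the proof.
\end{proof}

For $X=(i,s,\xi)$, let $X\ow w$ be the assignment that equals $\xi$ on $\nb(i)$ and $w$ elsewhere. Define the operators $\mathcal Tf(w)=Ef(X_0\ow w)$ and $\mathcal G=m(\mathcal T-\mathrm{Id})$. Since the network is undirected,
\begin{equation}\label{eq:hit}
\Pr\{j\in\nb(i_t)\}=d_j/n\le1/m\quad\text{for every }j.
\end{equation}

\begin{lemma}[The overwriting chain]\label{lem:gen}
For every $f$ and $\sigma>0$, we have $\sum_{j\ge0}\sigma^j\|\mathcal G^jf\|_\infty/j!\le\|f\|_{e^\sigma-1}$.
\end{lemma}
\begin{proof}
Fix $X_0$, and let $V=\nb(i_0)$ and $f_X(w)=f(X_0\ow w)$. If $S$ meets $V$, then $D_Sf_X=0$. Otherwise $D_Sf_X(w)=(D_Sf)(X_0\ow w)$, so $\|D_S(f_X-f)\|_\infty\le\sum_{j\in V}\|D_{S\cup\{j\}}f\|_\infty$. Taking expectations and using \eqref{eq:hit},
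\[
\|D_S\mathcal Gf\|_\infty\le|S|\,\|D_Sf\|_\infty+\sum_{j\notin S}\|D_{S\cup\{j\}}f\|_\infty .
\]
Summing over $|S|=k$ shows that the polynomial $\rho\mapsto\|\mathcal Gf\|_\rho$ is dominated, coefficient by coefficient, by $(1+\rho)\partial_\rho\|f\|_\rho$. The operator $(1+\rho)\partial_\rho$ preserves this order. It becomes $\partial_\sigma$ under the substitution $\rho=e^\sigma-1$. Hence $\|\mathcal G^jf\|_\infty$ is at most the $j$th derivative at zero of the entire function $\sigma\mapsto\|f\|_{e^\sigma-1}$. Summing the Taylor series gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Fix $s$, a point $y\in[0,1]$ and a level $\ell$. Write $h=h_\ell$, $K=K_h$, $T=T_h$, $A_t=A_{ts}$ and $\varphi(x)=\psi_\ell(y-x)$. Let $\mathcal F_t=\sigma(X_0,\dots,X_{t-1})$. For a function $Q(i,\xi)$, write $\langle Q\rangle=n^{-1}\sum_i\int Q(i,\xi)\,P_{is}(d\xi)$. Requests are extended by zeros to $\{0,1\}^n$. Put
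\[
Y_{i,t}(\xi)=Y_i\big(X_0\ow(X_1\ow\cdots(X_{t-1}\ow\xi))\big),\qquad V_t=\langle\varphi(Y_{i,t}(\xi))\rangle .
\]
By the priority rule, $O_t=Y_{i_t,t}(\xi_t)$. So $\Delta_t=A_t\{\varphi(O_t)-\varphi(O_t^\circ)\}$ is $\mathcal F_{t+1}$-measurable, and $E(\Delta_t\mid\mathcal F_t)=V_t-V_0$. Steps 1--4 show that
\begin{equation}\label{eq:level}
\Big|\sum_tK(t)\Delta_t\Big|\le CL^2/\sqrt m\quad\text{w.h.p.}
\end{equation}

\medskip\noindent\textbf{Step 1: bias.} Let $f_i=\varphi\circ Y_i$. Then
\[
EV_t=\langle\mathcal T^tf_i(\xi)\rangle=\sum_{j\ge0}\binom tj m^{-j}\langle\mathcal G^jf_i(\xi)\rangle .
\]
The terms with $j\le L$ form a polynomial in $t$ of degree at most $L$, with value $V_0$ at zero. Take $\rho=h/(2B)$ and $\sigma=\log(1+\rho)\ge h/(4B)$. Lemma~\ref{lem:norm} gives $\|f_i\|_\rho\le2e$. For $t\le T$, we have $t/(m\sigma)\le4B/L\le1$ and $\binom tj\le t^j/j!$. By Lemma~\ref{lem:gen}, the terms with $j>L$ therefore sum to at most $2e(4B/L)^{L+1}\le m^{-2}$ in absolute value. Consequently,
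\begin{equation}\label{eq:bias}
\Big|\sum_tK(t)(EV_t-V_0)\Big|\le CLm^{-2}.
\end{equation}

\medskip\noindent\textbf{Step 2: localization.} Let $M(x)=1/(h+|x-y|)$. For all $x$ and $x'$,
\begin{equation}\label{eq:slope}
|\varphi(x')-\varphi(x)|\le CM(x)|x'-x|,\qquad M(x')\le M(x)\{1+|x'-x|/h\}.
\end{equation}
For the first inequality, note that $|\varphi|\le1$ and $|\varphi'|\le CM$. If $|x'-x|\le1/\{2M(x)\}$, then $M\le2M(x)$ between $x$ and $x'$, and we use the bound on $\varphi'$. Otherwise we use the bound on $\varphi$. The second inequality follows from $M(x')-M(x)\le M(x)M(x')|x'-x|$.

Since $h\ge h_*$, every interval of length $h$ has $F_{ns}$-mass at most $3Bh$. Summing over such intervals gives
\begin{equation}\label{eq:mass}
\int M\,dF_{ns}\le CL,\qquad\int h^2M^2\,dF_{ns}\le Ch .
\end{equation}
Define
\[
\zeta_u=\Big\langle M(Y_i(\xi))\sum_{j\in\nb(i_u)}\gamma_{ij}\Big\rangle,\qquad Z=\sum_{u<T}\zeta_u .
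\]
The $\zeta_u$ are independent and nonnegative. Assumption~\ref{asp:int}(b) and $M\le1/h$ give $\zeta_u\le B/(mh)$. Assumption~\ref{asp:int}(a), \eqref{eq:hit} and \eqref{eq:mass} give $E\zeta_u\le CL/m$. Hence $EZ\le Ch$ and $\operatorname{Var}Z\le C/m$. By \eqref{eq:fr} and $h\ge L^2/\sqrt m$, the event $\mathcal E=\{Z\le Ch\}$ holds w.h.p.

We will repeatedly use the bound
\begin{equation}\label{eq:cont}
|Y_{i,t}(\xi)-Y_i(\xi)|\le\sum_{u<t}\sum_{j\in\nb(i_u)}\gamma_{ij}.
\end{equation}

\medskip\noindent\textbf{Step 3: the martingale part.} We have $|\Delta_t|\le4$. By \eqref{eq:slope} and \eqref{eq:cont}, $E(|\Delta_t|\mid\mathcal F_t)\le CZ$ for $t\le T$. Consider the martingale $\sum_tK(t)\{\Delta_t-(V_t-V_0)\}$. By Lemma~\ref{lem:K}, its increments are at most $CL^3/(mh)\le CL/\sqrt m$. On $\mathcal E$, its predictable variation is at most $Ch\sum_tK(t)^2\le CL^3/m$. By \eqref{eq:fr}, it is at most $CL^2/\sqrt m$ in absolute value w.h.p.

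\medskip\noindent\textbf{Step 4: fluctuations of $V_t$.} Fix $u<t\le T$. Define $Y_{i,t}^{(u)}$ and $V_t^{(u)}$ by deleting $X_u$ from the composition. This changes the assignment only on $\nb(i_u)$, so \eqref{eq:slope} gives
\[
|V_t-V_t^{(u)}|\le C\Big\langle M(Y_{i,t}^{(u)}(\xi))\sum_{j\in\nb(i_u)}\gamma_{ij}\Big\rangle\le\frac C{mh}.
\]
The variable $Y_{i,t}^{(u)}$ does not depend on $X_u$. Average the middle expression over $X_u$ using \eqref{eq:hit}. Then apply the second inequality in \eqref{eq:slope}, the analogue of \eqref{eq:cont} without $X_u$, and \eqref{eq:mass}. This gives
\[
E\big(|V_t-V_t^{(u)}|\ \big|\ X_v,\,v\ne u\big)\le\frac Cm\big\langle M(Y_{i,t}^{(u)}(\xi))\big\rangle\le\frac Cm\Big(L+\frac1h\sum_{v<t,\,v\ne u}\zeta_v\Big).
\]
Let $\delta_u=E(V_t\mid\mathcal F_{u+1})-E(V_t\mid\mathcal F_u)$. It is unchanged if $V_t$ is replaced by $V_t-V_t^{(u)}$. Hence $|\delta_u|\le C/(mh)$ and
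\[
E(\delta_u^2\mid\mathcal F_u)\le E\{(V_t-V_t^{(u)})^2\mid\mathcal F_u\}\le\frac C{m^2h}\Big(L+\frac{Z+EZ}h\Big).
\]
On $\mathcal E$, these conditional variances sum to at most $CTL/(m^2h)\le C/m$. By \eqref{eq:fr} and a union bound, $\max_{t\le T}|V_t-EV_t|\le C\sqrt{L/m}$ w.h.p. Thus $|\sum_tK(t)(V_t-EV_t)|\le CL^{3/2}/\sqrt m$. Together with \eqref{eq:bias} and Step 3, this proves \eqref{eq:level}.

\medskip\noindent\textbf{Step 5: summing the levels.} Put $\psi_0^*(x)=\psi_0(x)-I(x\ge0)$ and $\psi_\ell^*=\psi_\ell$ for $\ell\ge1$. Restoring the index $\ell$ on $\Delta_t$,
\[
\Lambda_s\{\widehat F_s(y)-F_s^\circ(y)\}=\sum_{\ell}\sum_tK_{h_\ell}(t)\Delta_{t\ell}+\sum_\ell\sum_tK_{h_\ell}(t)A_t\psi_\ell^*(y-O_t^\circ).
\]
There are at most $L$ levels, so the first double sum is at most $CL^3/\sqrt m$ on the events \eqref{eq:level}.

The tails of $H$ are $O(|x|^{-3})$. Hence $|\psi_\ell^*(y-x)|\le\min\{1,Ch^2M(x)^2\}$ at $h=h_\ell$. By \eqref{eq:mass}, the $\ell$th inner sum of the second term has independent summands with total variance at most $Ch_\ell\sum_tK_{h_\ell}(t)^2\le CL^3/m$. By \eqref{eq:fr}, it is within $CL^2/\sqrt m$ of its mean w.h.p. These means telescope to
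\[
\int\big[H\{(y-x)/h_J\}-I(x\le y)\big]\,dF_{ns}(x),
\]
which is $O(h_J)=O(h_*)$ by \eqref{eq:mass}. Also $\Lambda_s\ge1/2$ w.h.p., by \eqref{eq:fr} and Lemma~\ref{lem:K}. This proves the bound \eqref{eq:oracle} at the point $y$.

\medskip\noindent\textbf{Step 6: uniformity.} Use the grid $\{j/\lceil m\rceil:0\le j\le\lceil m\rceil\}$. The function $\Lambda_s\widehat F_s$ has Lipschitz constant at most $CL\sum_\ell h_\ell^{-1}\le C\sqrt m$. On a grid cell $\mathcal C$, the function $\Lambda_sF_s^\circ$ varies by at most $\sum_t|K_{h_0}(t)|A_tI(O_t^\circ\in\mathcal C)$. The cell has $F_{ns}$-mass at most $3Bh_*$. So this sum has mean at most $CLh_*$ and variance at most $CL^3/m$, and it is at most $CL^3/\sqrt m$ w.h.p. A union bound over the $O(mL)$ grid points, cells and levels proves \eqref{eq:oracle}.

If $h_0=1$, then $\Lambda_s\{F_s^\circ(y)-F_{ns}(y)\}$ is a centered independent sum with variance at most $CL^3/m$. By \eqref{eq:fr}, it is at most $CL^2/\sqrt m$ at each grid point w.h.p. The bound on $\widehat F_s-F_{ns}$ extends from the grid by the Lipschitz and mass bounds above. The bound for quantiles follows from \eqref{eq:inv}. \qed

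\begin{proof}[Proof of Proposition~\ref{prop:approx}]
By \eqref{eq:slope}, using the true outcomes changes the level-$\ell$ sum in \eqref{eq:est} by at most $C\eta\sum_t|K(t)|A_tM(O_t)$. Each summand is at most $CL^3/(mh^2)\le C/L$. By \eqref{eq:slope}--\eqref{eq:cont},
\[
E\{A_tM(O_t)\mid\mathcal F_t\}\le CL+Z/h,
\]
which is at most $CL$ on $\mathcal E$. On that event, the conditional means of the summands add up to at most $CL^2$, and their conditional variances to at most $CL$. By \eqref{eq:fr}, the sum is at most $CL^2$ w.h.p. Summing over levels adds $C\eta L^3$ to the error at each grid point. Step 6 is unchanged.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:minimax}}

The upper bound is Theorem~\ref{thm:main}. Both of our lower bounds use the standard two-prior argument, in the following form. Take two priors on populations. Suppose that each puts mass at least $0.95$ on populations in $\mathcal Y_n$ whose $\tau_{nq}$ lies in a given set, and that the two sets are at distance at least $x$. Suppose the two laws of the data are within $1/4$ in total variation. Then $R_n(\mathcal D)\ge x/2$. Otherwise an estimator would yield a test whose two errors sum to at most $0.6$, whereas every test has total error at least $3/4$.

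Let $Z_1,\dots,Z_n$ be independent standard normal variables, and let $\Phi$ be their distribution function. For $\theta\in\{0,1/(4\sqrt n)\}$, put
\[
Y_i(w)=\Phi\Big\{d_i^{-1/2}\sum_{j\in\nb(i)}(Z_j+\theta w_j)\Big\}.
\]
Under any design, the outcomes given $W$ are the same function of $Z+\theta W$ for both values of $\theta$. The total variation distance is therefore at most $\theta\sqrt n/2\le1/8$.

Since $\|\Phi^{(k)}\|_\infty\le k!$, we have $\gamma_{iS}\le k!\,(\theta/\sqrt{d_i})^k$ for $|S|=k$. Hence $\sum_{|S|=k}\gamma_{iS}\le(\theta\sqrt d)^k\le1$ and $\sum_i\gamma_{ij}\le\theta\sqrt{\kappa d}\le1$. So Assumption~\ref{asp:int} holds.

Each $Y_i(\mathbf 0)$ is uniform on $[0,1]$, and each $Z_j$ enters at most $d$ of these variables. For nonnegative functions $G_i$ of $Z_{\nb(i)}$, the inequality of \citet{finner} states that $E\prod_iG_i\le\prod_i(EG_i^d)^{1/d}$. With Hoeffding's lemma, it gives
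\[
\Pr\{|F_{ng'}(y)-y|>x\}\le2e^{-2mx^2}.
\]
A union bound over a grid and monotonicity show that $F_{ng'}$ is within $2\sqrt{L/m}$ of the uniform distribution function with probability $1-O(1/m)$. Also $0\le Y_i(\mathbf 1)-Y_i(\mathbf 0)\le m^{-1/2}$. On this event, Assumption~\ref{asp:pdf} holds with both $F_s$ uniform, and $\beta_{nq}(g')\in[q_0/2,1-q_0/2]$.

If $\theta=0$, then $\tau_{nq}=0$. Otherwise, treating everyone raises every argument of $\Phi$ by at least $\theta\sqrt{d/\kappa}=1/(4\sqrt{\kappa m})$. With $z=\Phi^{-1}\{\beta_{nq}(g')\}$, this gives
\[
\tau_{nq}\ge\Phi\{z+1/(4\sqrt{\kappa m})\}-\Phi(z)\ge c/\sqrt m .
\]
The two-prior argument completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:bern}}

Write $x=d/\log n$. We take $C_0\ge e^8$, so that $8\le\log x\le\log n$.

\medskip\noindent\textbf{Lower bound, Step 1: the priors.} Put
\[
k=\Big\lceil\frac{8\log n}{\log x}\Big\rceil,\qquad\eta=\frac{q_0}{100\kappa},\qquad\delta=\frac{\eta\up}{k+1},\qquad y_q=\frac14+\frac q2+\frac{\delta(k+1)}2 .
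\]
Then $\delta\asymp\log x/\log n$. Let $\chi$ be the indicator of $[y_q-2\eta,y_q+2\eta]$ convolved with $k+2$ uniform densities on $[-\eta/(k+2),\eta/(k+2)]$. This standard cutoff is $C^{k+1}$, equals one on $[y_q-\eta,y_q+\eta]$, and vanishes outside $[y_q-3\eta,y_q+3\eta]\subset[1/4,3/4]$. It satisfies $\|\chi^{(j)}\|_\infty\le\{(k+2)/\eta\}^j\le\delta^{-j}$ for $j\le k+1$. Define
\[
\Psi(a)=(\delta/5)\,\chi(a)\cos\{\pi(a-y_q)/\delta\},\qquad\psi=\Psi'.
\]
By Leibniz's rule, $|\psi|\le1$ and $\|\psi^{(k)}\|_1\le(5/\delta)^k$. Also $\int\psi=0$.

Under prior $\pm$, draw the following independently for each unit. The vector $\epsilon=(\epsilon_0,\dots,\epsilon_k)$ is uniform on $\{0,1\}^{k+1}$, and we write $|\epsilon|=\sum_l\epsilon_l$. Given $\epsilon$, the intercept $a$ has density $2\pm(-1)^{|\epsilon|}\psi(a)$ on $[1/4,3/4]$. With $\bar p_i=E\bar W_i$, set
\[
Y_i(w)=a+\delta\epsilon_0\bar w_i+\delta\,r_i(w)\sum_{l=1}^k\epsilon_l,\qquad r_i(w)=\frac{\bar w_i-\bar p_i}{1-\bar p_i}.
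\]
This function is affine in $\bar w_i$ with slope in $[0,\eta]$, and $|Y_i-a|\le\eta$. So $\gamma_{ij}\le\eta/d_i$, and Assumption~\ref{asp:int} holds.

Let $F_s^\pm$ be the prior mean of $F_{ns}$. Its density is at most $3$ everywhere and at least $1$ on $[1/4+\eta,3/4-\eta]$. It has mass at most $6\eta<q_0/2$ on each side of that interval. By Hoeffding's inequality on a grid, $\|F_{ns}-F_s^\pm\|_\infty\le2\sqrt{\log n/n}\le h_*$ with probability $1-O(1/n)$. On that event, Assumption~\ref{asp:pdf} holds.

\medskip\noindent\textbf{Lower bound, Step 2: separation.} The outcome $Y_i(\mathbf 0)$ does not involve $\epsilon_0$. Averaging over $\epsilon_0$ cancels the term $\psi$, so $F_{g'}^+=F_{g'}^-$. On the other hand, $Y_i(\mathbf 1)=a+\delta|\epsilon|$, and so
\[
F_g^\pm(y_q)=q\pm2^{-k-1}\sum_\epsilon(-1)^{|\epsilon|}\Psi(y_q-\delta|\epsilon|)=q\pm\delta/5 .
\]
The densities are at most $3$, so the $q$-quantiles of $F_g^+$ and $F_g^-$ differ by at least $2\delta/15$. We have $\sqrt{\log n/n}=o(\delta)$. By \eqref{eq:inv}, the values of $\tau_{nq}$ under the two priors are separated by at least $\delta/10$ on the events above.

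\medskip\noindent\textbf{Lower bound, Step 3: indistinguishability.} Write $\nabla_vG(a)=\{G(a)-G(a-v)\}/2$. Then $\|\nabla_vG\|_1\le\|G\|_1$ and $\|\nabla_vG\|_1\le|v|\,\|G'\|_1/2$. The two prior densities of $Y_i(w)$ differ by $2\nabla_{\delta\bar w_i}\nabla_{\delta r_i(w)}^k\psi$. Their total variation distance is thus at most
\[
\{\delta|r_i(w)|/2\}^k\|\psi^{(k)}\|_1\le\{5|r_i(w)|/2\}^k .
\]
Hoeffding's inequality gives $E|\bar W_i-\bar p_i|^k\le(Ck/d_i)^{k/2}$. Given $W$, the outcomes are independent under each prior. So the two laws of the data are within $n(C_1k/d)^{k/2}$ in total variation, where $C_1$ depends on $\kappa$ and $\up$. Since $k\le2\log n$, we have $C_1k/d\le2C_1/x\le x^{-1/2}$ once $C_0\ge4C_1^2$. The distance is then at most $nx^{-k/4}\le1/n$. The two-prior argument gives $R_n(\mathcal D)\ge\delta/20$.

\medskip\noindent\textbf{Upper bound, Step 1: analytic continuation.} Fix an integer $k\le d$, a bandwidth $h>0$, a unit $i$ and a configuration $\xi$. Let $f=H\{(y-Y_i)/h\}$, and let $\widetilde f$ be its multilinear extension. Put $u(\lambda)=\widetilde f\{p+\lambda(\xi-p)\}$, so that $u(1)=f(\xi)$. Checking one coordinate at a time gives
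\[
u(\lambda)=E\Big\{f(W)\prod_{j\in\nb(i)}(1+\lambda z_j)\Big\},\qquad z_j=\frac{(\xi_j-p_j)(W_j-p_j)}{p_j(1-p_j)},\qquad|z_j|\le1/\up .
\]
The coefficient of $\lambda^l$ in $u$ is therefore $u_l=E\{f(W)e_l(z)\}$, where $e_l$ is the elementary symmetric polynomial.

Let $\rho=1/(2B)$, and let $\Omega$ be the open complex $\rho$-neighborhood of $[0,1]$. For $\lambda\in\Omega$, the point $p+\lambda(\xi-p)$ is within $\rho$, in each coordinate, of a point of the real cube. Expanding $\widetilde f$ at that point and using Lemma~\ref{lem:norm} gives $|u(\lambda)|\le\|f\|_\rho\le e^{1/h}$.

Let $\Theta$ map the unit disk conformally onto $\Omega$, with $\Theta(0)=0$ and $\Theta(r)=1$ for some $r\in(0,1)$. The Taylor coefficients of $u\circ\Theta$ are at most $e^{1/h}$ in modulus. Truncate this series at order $k$ and evaluate it at $r$. This gives
\[
\Big|u(1)-\sum_{l\le k}\alpha_lu_l\Big|\le\frac{e^{1/h}r^{k+1}}{1-r},\qquad\alpha_l=\operatorname{Re}\sum_{j\le k}r^j\,[\zeta^j]\Theta(\zeta)^l ,
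\]
where $[\zeta^j]$ extracts a Taylor coefficient. Since $|\Theta|\le2$, we have $|\alpha_l|\le2^l/(1-r)$.

\medskip\noindent\textbf{Upper bound, Step 2: the estimator.} Take $1/h=k\log(1/r)/2$, and define
\[
\omega_{is}=\sum_{l\le k}\alpha_l\int e_l(z)\,P_{is}(d\xi),\qquad\check F_s(y)=\frac1n\sum_i\omega_{is}H\{(y-Y_i(W))/h\}.
\]
By Step 1, $E\check F_s(y)$ is within $Cr^{k/2}$ of $\int F_{ns}(y-hv)\,dH(v)$. This integral is within $C(h+h_*)$ of $F_s(y)$, so the bias is at most $C(1/k+h_*)$. Moreover,
\[
|\omega_{is}|\le C\sum_{l\le k}\frac{(2d/\up)^l}{l!}\le C(C_2d/k)^k,\qquad C_2=2e/\up .
\]
Each summand of $\check F_s(y)$ is independent of all but at most $d^2$ of the summands. Hence $\operatorname{Var}\check F_s(y)\le Cd^2(C_2d/k)^{2k}/n$.

Choose $k=\lfloor c_1\log n/\log x\rfloor$, where $c_1\le1/10$ satisfies $c_1\{2+\log(C_2/c_1)\}\le1/8$. If $k=0$, the claimed bound is trivial. Otherwise $k\asymp\log n/\log x$ and $d\le n^{c_1}\log n$, so $h_*\le C/k$. The function $t\mapsto t\log(C_2d/t)$ increases on $(0,d]$, which gives $k\log(C_2d/k)\le(\log n)/8$. The variance is therefore at most $Cn^{-1/2}$.

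By Chebyshev's inequality, $|\check F_s-F_s|\le C/k$ at all points $j/k$, $0\le j\le k$, and for both $s$, with probability at least $1-Ck^3n^{-1/2}\ge3/4$. Interpolating linearly between these points and applying \eqref{eq:inv} gives $R_n(\mathcal D)\le C/k$. \qed

\subsection{Proof of Theorem~\ref{thm:clt}}

Write $K=K_{h_0}$. Since $n_e\asymp m/L^7$, both $L^3/\sqrt m$ and $h_*$ are $o(n_e^{-1/2})$. By \eqref{eq:oracle}, it suffices to prove (i) with $F_s^\circ$ in place of $\widehat F_s$.

Represent $O_t^\circ$ as $F_{ng_t}^{-1}(U_t)$, where the $U_t$ are independent uniform variables, independent of $(g_t)$. Then $\sqrt{n_e}\,(F_s^\circ-F_{ns})=\Lambda_s^{-1}\,\mathbb U_s\circ F_{ns}$, where
\[
\mathbb U_s(u)=\sum_ta_{ts}\{I(U_t\le u)-u\},\qquad a_{ts}=\sqrt{n_e}\,K(t)A_{ts}.
\]
Lemma~\ref{lem:K} gives $\max_ta_{ts}^2\le C/n_e\to0$, and $E\sum_ta_{ts}^2=2n_eK(0)=1$. By Chebyshev's inequality, $\sum_ta_{ts}^2\to1$ and $\Lambda_s\to1$ in probability.

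A weighted uniform empirical process with deterministic weights converges to a Brownian bridge if the squared weights sum to one and the largest tends to zero \citep[Ch.~3]{sw}. We apply this conditionally on $(g_t)$, along subsequences on which the weight conditions hold almost surely. The two levels use disjoint sets of indices, so their limits are independent. Since $F_{ns}\to F_s$ uniformly and the limit has continuous paths, part (i) follows.

Put $\mathbb Z_s=\sqrt{n_e}\,(\widehat F_s-F_s)$. We have $\sqrt{n_e}\,\|F_{ns}-F_s\|_\infty\to0$, so $\mathbb Z_s$ has the limit in (i). Hadamard differentiability also gives $\sqrt{n_e}\,\{\mathcal A(F_{ns})-\mathcal A(F_s)\}\to0$. Part (ii) now follows from the functional delta method.

For (iii), the bound \eqref{eq:inv} gives $\widehat\beta_q(s)-F_s^{-1}(q)=O_p(n_e^{-1/2})$. This holds uniformly over a slightly larger interval than $\mathcal Q$. Since $b\to0$ and $b\sqrt{n_e}\to\infty$, it proves that $\widehat v_s$ is uniformly consistent. With probability tending to one, $\widehat\beta_q(s)\in(0,1)$ for all $q\in\mathcal Q$. Then $\widehat F_s\{\widehat\beta_q(s)\}=q$, because $\widehat F_s$ is continuous. By asymptotic equicontinuity of $\mathbb Z_s$,
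\[
\sqrt{n_e}\,\big[F_s\{\widehat\beta_q(s)\}-q\big]=-\mathbb Z_s\{\widehat\beta_q(s)\}=-\mathbb Z_s\{F_s^{-1}(q)\}+o_p(1)
\]
uniformly on $\mathcal Q$. The mean value theorem and $\beta_{nq}(s)-F_s^{-1}(q)=O(h_*)$ give
\[
\sqrt{n_e}\,\{\widehat\beta_q(s)-\beta_{nq}(s)\}=-v_s(q)\,\mathbb Z_s\{F_s^{-1}(q)\}+o_p(1).
\]
Subtracting the expansions for the two levels and using the symmetry of the Brownian bridge proves (iii). \qed

\end{document}
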